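\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{challenge}{Challenge}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bTh}{\mathbf{\Theta}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
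\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Optimality of Hierarchical Precoding in Massive MIMO Cellular
Networks: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Lau design a hierarchical precoder by replacing a stochastic utility
maximization problem with a closed-form approximation. Their main result has
two parts: an iterative algorithm converges to the global optimum of the
approximation, and this optimum is $O(\nu)$-optimal for the original problem
as the array grows, where $\nu$ is the regularization parameter. We give short,
self-contained proofs built on one comparison lemma for the fixed point
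equation of the effective channel gains. The first part is proved at full
strength, with a convergence rate that does not deteriorate with the array
size. The second part is false as published, and we give a counterexample
whose gap does not vanish with $\nu$. We prove a corrected version. Without
any condition on the gains, the computed policy is feasible for large arrays
and attains its predicted utility up to $O(\nu)$. It is $O(\nu)$-optimal
against all policies whose gains are bounded away from zero. The proof uses
only the mean diagonal of a resolvent at a negative real argument.
\end{abstract}

\section{Introduction}

A base station (BS) with a massive array can rarely learn all of its channels
in real time. Two-stage precoding reduces this burden by choosing a transmit
subspace from the channel statistics \cite{JSDM} and applying regularized
zero-forcing (RZF) \cite{Peel} inside it. For a multi-cell network, Liu and Lau
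\cite{LL} optimize the subspaces, the scheduled users and the powers jointly.
They approximate the original problem $\cP$ by a problem $\cP_E$ built from
deterministic equivalents (DEs), and they solve $\cP_E$ with an iteration
called Algorithm~E. Two statements justify the design: Algorithm~E reaches
the optimal value of $\cP_E$ \cite[Thm.~4]{LL}, and the solution of $\cP_E$ is
asymptotically $O(\nu)$-optimal for $\cP$ \cite[Thm.~1]{LL}.

However, the arguments for these statements are long and leave gaps. The first
passes through a convex reformulation and two optimality conditions, and it
asserts without proof that the chosen subspace minimizes the DE of the power.
The second imports the Stieltjes transform analysis of Wagner \emph{et al.}\
\cite{Wagner}, including linear systems for the power and the interference. It
then expands in $\nu$ and converts almost sure limits into expectations. The
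expansion needs the effective channel gains to stay away from zero, which the
hypotheses do not ensure.

In this paper, we prove \cite[Thm.~4]{LL} at full strength
(Theorem~\ref{thm:alg}). No such proof of \cite[Thm.~1]{LL} is possible,
because that statement is false (Theorem~\ref{thm:cex}). We prove it with the
missing hypothesis supplied (Theorem~\ref{thm:asy}). Three observations
keep the proofs short.
\begin{itemize}
\item \textbf{One Comparison Lemma}: A subsolution of the fixed point equation
lies below a supersolution. This gives uniqueness, stability, the dependence
on $\nu$, and the optimal outer precoder.
\item \textbf{No DE for the Interference}: We sum the interference over the
receivers before estimating it. The total rate loss and the transmit power
are then bounded by the same weighted diagonal of one resolvent.
\item \textbf{No Derivative of the DE}: A lower bound on the power follows by
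evaluating that diagonal at $\nu$ and at $2\nu$.
\end{itemize}

Several ingredients are known. The maximal ratio argument in the comparison
lemma is due to Yates \cite{Yates}. Louart and Couillet applied his framework
to fixed points of the present type \cite{LC18} and developed a related
contraction theory \cite{LC20}. Lemma~\ref{lem:DE} is a uniform version, in
expectation, of a consequence of \cite[Thm.~1]{Wagner}, and much more general
resolvent bounds for real data appear in \cite{Louart}. We prove it directly by
the leave-one-out method of \cite{SB}, with the first moment treatment of
quadratic forms in \cite{Yaskov}. The recursion for Algorithm~E is the
standard one for the Frank--Wolfe method \cite{FW,Jaggi}, a connection already
noted in \cite{LL}. Our contribution is the reduction to these elementary
steps, together with the correction. No result of \cite{LL} or \cite{Wagner}
is used.

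\textit{Notations}: We write $(\cdot)^\dagger$ for the conjugate transpose,
$\|\cdot\|$ for the Euclidean or spectral norm, $\preceq$ for the semidefinite
order, and $\one$ for the all-ones vector. Vector inequalities are entrywise,
and logarithms are natural. Constants in $O(\nu)$ depend on neither $\nu$ nor
the number of antennas.

\section{System Model}

\subsection{Massive MIMO Cellular Network}

We recall the model of \cite{LL}. There are $N$ BSs with $M$ antennas each,
and $K$ single-antenna users. BS $n$ serves the users in $\cU_n$ and must
protect the scheduled members of a given set $\overline{\cU}_n$ of users in
other cells. The correlation matrix from BS $n$ to user $k$ is
$\bTh_{k,n}\succeq\mathbf 0$. These matrices are fixed, and all expectations
are over the fading. For $k\in\cU_n$, put $\bTh_k=\bTh_{k,n}$. The direct
channel is $\bh_k=\sqrt M\bTh_k^{1/2}\bz_k$, where the entries of all the
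$\bz_k$ are i.i.d.\ with mean zero and variance $1/M$. Let $R>0$ be an upper
bound on all $\|\bTh_k\|$.

\subsection{Hierarchical Precoding}

A \emph{control} $\Gamma=\{\bF,\cS,\mathbf p\}$ consists of a scheduled set
$\cS$, powers $p_k\ge0$ that vanish outside $\cS$, and outer precoders
$\bF_n\in\mathbb C^{M\times M_n}$ with orthonormal columns\footnote{We allow
$0\le M_n\le M$, since the procedure in \cite[Table~I]{LL} can return a square
matrix.} such that
\begin{equation}\label{eq:ZF}
\bF_n^\dagger\sum_{k\in\cS\cap\overline{\cU}_n}\bTh_{k,n}=\mathbf 0,
\quad\forall n.
\end{equation}
Let $\cS_n=\cS\cap\cU_n$. For $k\in\cS_n$, put
$\ba_k=\bF_n^\dagger\bh_k/\sqrt M$, and let $\bA$ have rows $\ba_k^\dagger$,
$k\in\cS_n$. We suppress the cell index when it is clear. The RZF precoder
with parameter $\nu>0$ is
\[
\bv_k=\tfrac1{\sqrt M}\bF_n(\bA^\dagger\bA+\nu\bI)^{-1}\ba_k .
\]
The transmit power is $P_n(\Gamma)=\sum_{k\in\cS_n}p_k\|\bv_k\|^2$. The rate of
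$k\in\cS_n$ is
\[
r_k(\Gamma)=\log\Big(1+\frac{p_k|\bh_k^\dagger\bv_k|^2}
{1+\sum_{l\in\cS_n\setminus\{k\}}p_l|\bh_k^\dagger\bv_l|^2}\Big),
\]
and unscheduled users have rate zero.

\section{Optimization Formulation and Its Approximation}

A \emph{policy} $\Omega$ uses at most $K$ controls $\Gamma_j$ with
probabilities $q_j$.

\begin{assumption}[Utility]\label{as:U}
$U(\br)=\sum_kw_ku(r_k)$, where $w_k\ge0$ and $u$ is increasing and concave on
$[0,\infty)$ with an $L$-Lipschitz derivative. We write
$w_{\max}=\max_kw_k$.
\end{assumption}

For a power budget $P_c>0$, the original problem is
\begin{align*}
\cP:\ \max_\Omega\ &U_P(\Omega)\triangleq
U\Big(\sum_jq_j\E\,\br(\Gamma_j)\Big)\\
\text{s.t. }&\E P_n(\Gamma_j)\le P_c,\ \forall n,j.
\end{align*}
To define its approximation, put $\bC_k=\bF_n^\dagger\bTh_k\bF_n/M$. For a
positive vector $\bx=[x_k]_{k\in\cS_n}$, let
\begin{equation}\label{eq:Phi}
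\Phi_k(\bx)=\Tr\Big[\bC_k\Big(\bI+\sum_{j\in\cS_n}\frac{\bC_j}{x_j}\Big)^{-1}\Big].
\end{equation}
The \emph{effective channel gains} $\xi_k$ are defined by
\begin{equation}\label{eq:fix}
\bx=\nu\one+\Phi(\bx),\qquad \xi_k=x_k-\nu.
\end{equation}
Replacing each $\bC_k$ by $\bF_n\bC_k\bF_n^\dagger$ does not change
\eqref{eq:Phi}. Hence the gains depend on $\bF_n$ only through the matrices
$\bF_n\bF_n^\dagger\bTh_k\bF_n\bF_n^\dagger$, and they agree with those of
\cite[Lemma~1]{LL}.

\begin{lem}[Comparison]\label{lem:cmp}
Fix $\cS_n$. Let $\Phi$ and $\Phi'$ correspond to outer precoders with
$\spn(\bF_n)\subseteq\spn(\bF_n')$. If positive vectors $\bx,\by$ and numbers
$a,b>0$ satisfy
\[
\bx\le a\one+\Phi(\bx),\qquad \by\ge b\one+\Phi'(\by),
\]
then $\bx\le\max\{1,a/b\}\,\by$. Moreover, \eqref{eq:fix} has a unique positive
solution $\bx$, and $0\le\xi_k\le R$.
\end{lem}

The proof is in Appendix~\ref{ap:cmp}. The DEs of the rate and the power are
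\[
r_k^\circ(\Gamma)=\log(1+p_k),\qquad
P_n^\circ(\Gamma)=\frac1M\sum_{k\in\cS_n}\frac{p_k}{\xi_k},
\]
where $0/0=0$ and $p/0=\infty$ for $p>0$. With
$\overline\br^\circ(\Omega)=\sum_jq_j\br^\circ(\Gamma_j)$, the approximate
problem is
\[
\cP_E:\ \max_\Omega\ U_E(\Omega)\triangleq U(\overline\br^\circ(\Omega))
\ \ \text{s.t. }P_n^\circ(\Gamma_j)\le P_c,\ \forall n,j.
\]
Let $\Omega^\star$ be an optimal policy of $\cP_E$ (it exists by
Lemma~\ref{lem:W} below), and let $U_E^\star=U_E(\Omega^\star)$.

\begin{flushleft}
\fbox{\begin{minipage}{0.95\columnwidth}
\begin{challenge}[Relating $\cP_E$ to $\cP$]
Compare the two problems uniformly over all controls, so that the comparison
applies to their optimizers.
\end{challenge}
\end{minipage}}
\end{flushleft}

The first step is pure linear algebra. In cell $n$, define
\[
\bW=(\bA\bA^\dagger+\nu\bI)^{-1},\qquad
Z_n=\frac1M\sum_{k\in\cS_n}p_kW_{kk}.
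\]

\begin{lem}[Pathwise Bounds]\label{lem:path}
For every control and every channel realization, $r_k\le r_k^\circ$ for all
$k$, and
\begin{gather}
P_n=\frac1M\sum_{k\in\cS_n}p_k(\bW-\nu\bW^2)_{kk}\le Z_n,\label{eq:pow}\\
\sum_{k\in\cS_n}(r_k^\circ-r_k)\le3\nu MZ_n.\label{eq:loss}
\end{gather}
\end{lem}

The proof is in Appendix~\ref{ap:path}. It remains to estimate $\E W_{kk}$.

\begin{assumption}[Large System]\label{as:LS}
As $M\to\infty$, the quantities $N,P_c,R,u$ are fixed, and there are constants
$\beta,\kappa$ with $|\cU_n|\le\beta M$ and $u'(0)NMw_{\max}\le\kappa$. The
squared moduli of the entries of $\sqrt M\bz_k$ are uniformly integrable.
\end{assumption}

The bounds follow from \cite[Assumption~3]{LL} and the scaling regime used
there. The last condition holds whenever the entries of $\sqrt M\bz_k$ have a
fixed law. It also follows from the eighth moment condition of \cite{Wagner},
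on which \cite{LL} relies.

\begin{lem}[Mean Diagonal]\label{lem:DE}
Under Assumption~\ref{as:LS} and for fixed $\nu>0$, we have
$(\nu+\xi_k)\E W_{kk}\to1$ as $M\to\infty$, uniformly over all controls and all
scheduled users.
\end{lem}

The proof is in Appendix~\ref{ap:DE}.

\begin{defn}[Regular Policy]
A policy is \emph{$\varepsilon$-regular} if $\xi_k\ge\varepsilon$ for every
scheduled user in each of its controls. For any policy, define
$\rho(\Omega)=\max\{1,\max_{n,j}P_n^\circ(\Gamma_j)/P_c\}$.
\end{defn}

\begin{thm}[Asymptotic Optimality]\label{thm:asy}
Let Assumptions \ref{as:U} and \ref{as:LS} hold and fix $\nu>0$. For all
sufficiently large $M$, the following hold.
\begin{enumerate}
\item Every policy $\Omega$ feasible for $\cP_E$ is feasible for $\cP$, and
$U_E(\Omega)-3\kappa P_c\nu\le U_P(\Omega)\le U_E(\Omega)$.
\item Every policy $\Omega$ satisfies
\[
U_P(\Omega)-U_P(\Omega^\star)\le3\kappa P_c\nu+\beta\kappa\log\rho(\Omega).
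\]
\item Fix also $\varepsilon>0$, and suppose that
$\tau\triangleq(1+\beta R/\varepsilon)\nu/\varepsilon\le1/8$. Every
$\varepsilon$-regular policy feasible for $\cP$ has
$\log\rho(\Omega)\le8\tau$, and hence
$U_P(\Omega)-U_P(\Omega^\star)\le O(\nu)$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{ap:asy}.

\begin{rem}[Relation to the Published Statement]
The claim of \cite[Thm.~1]{LL} is that $\Omega^\star$ violates the power
constraints by at most $O(\nu)$, and that
$U_P(\Omega)-U_P(\Omega^\star)\le O(\nu)$ for all $\Omega$ feasible for $\cP$.
Part~1 strengthens the first assertion to exact feasibility. Part~2 gives the
second whenever $\cP$ has an optimal, or $O(\nu)$-optimal, policy with
$\log\rho=O(\nu)$. This is the estimate that \cite[App.~B]{LL} takes from
\cite[Lemma~1]{LL}, and part~3 proves it for regular policies. No regularity
of $\Omega^\star$ is needed.
\end{rem}

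\begin{rem}[Checking Regularity]
Let $\bT=(\bI+\sum_j\bC_j/x_j)^{-1}$ at the fixed point. Then
$\bI-\bT\succeq\mathbf 0$ has trace $\sum_j\xi_j/x_j\le|\cS_n|$, so
$\xi_k\ge\Tr\bC_k-R|\cS_n|/M$. It therefore suffices that
$\Tr(\bF_n^\dagger\bTh_k\bF_n)\ge R|\cS_n|+\varepsilon M$. Conditions that keep
the gains away from zero are customary in large system analyses of
zero-forcing; see, e.g., \cite{LKA}.
\end{rem}

\section{Solution of $\cP_E$}

This section concerns a fixed finite network and uses only
Assumption~\ref{as:U}.

\begin{flushleft}
\fbox{\begin{minipage}{0.95\columnwidth}
\begin{challenge}[Global Convergence]
Show directly that Algorithm~E solves $\cP_E$, including the optimality of
its outer precoders.
\end{challenge}
\end{minipage}}
\end{flushleft}

\subsection{Procedure $\mathrm W^\star$}

The input of this procedure \cite[Table~I]{LL} is a weight vector
$\bmu\ge\mathbf 0$. For each set $\cS$, let $\bPi_n$ be the orthogonal
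projector onto the null space of the sum in \eqref{eq:ZF}. Compute the gains
with $\bF_n\bF_n^\dagger=\bPi_n$, and allocate the powers by water-filling,
\[
p_k=(\mu_kM\xi_k/\lambda_n-1)^+,\quad k\in\cS_n.
\]
Here $\lambda_n$ makes $P_n^\circ=P_c$, and the powers are zero if all
$\mu_k\xi_k$ in the cell vanish. The output $\Gamma^\star(\bmu)$ consists of
the set $\cS$ with the largest $\sum_k\mu_k\log(1+p_k)$, its powers, and
orthonormal bases $\bF_n^\star$ of
$\spn(\bPi_n\sum_{k\in\cS_n}\bTh_k)$.

\begin{lem}[Weighted Sum-Rate]\label{lem:W}
$\Gamma^\star(\bmu)$ maximizes $\bmu^T\br^\circ(\Gamma)$ over the controls with
$P_n^\circ(\Gamma)\le P_c$ for all $n$. Moreover, $\cP_E$ has an optimal
policy.
\end{lem}

The proof is in Appendix~\ref{ap:W}.

\subsection{Convergence of Algorithm E}

\textit{Algorithm E} \cite{LL} starts with $i=0$ and the list containing only
$\Gamma^\star([w_1,\dots,w_K]^T)$. We run it without a stopping rule.

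\textbf{Step 1}: Maximize $U_E$ over the probability vectors on the list.
Remove the controls of probability zero, and call the result $\Omega^{(i)}$.

\textbf{Step 2}: Add $\Gamma^\star(\bmu)$ to the list, where
$\bmu=\nabla U(\overline\br^\circ(\Omega^{(i)}))$. Increase $i$ and repeat.

\begin{thm}[Global Optimality of Algorithm E]\label{thm:alg}
The sequence $U_E(\Omega^{(i)})$ is nondecreasing and converges to
$U_E^\star$. With $c=LRP_cNMw_{\max}$,
\[
0\le U_E^\star-U_E(\Omega^{(i)})\le\frac{4c}{i+2},\quad i\ge1.
\]
This holds for any choice of maximizers in Step~1, and a maximizer with at
most $K$ controls always exists.
\end{thm}

The proof is in Appendix~\ref{ap:alg}. Under Assumption~\ref{as:LS}, the
constant $c$ is bounded in $M$. Together with part~1 of
Theorem~\ref{thm:asy}, this shows that for large $M$ the $i$-th iterate is
feasible for $\cP$ and has utility at least $U_E^\star-O(1/i)-O(\nu)$.

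\section{A Counterexample}

At low signal-to-noise ratio, nulling interference is known to be wasteful
\cite{Peel}. Problem $\cP$ can avoid it even for tiny $\nu$, by scheduling many
more users than there are channel dimensions. Problem $\cP_E$ does not see
this option.

Fix an integer $\gamma\ge2$. Take $N=1$, $M=\gamma m$, $K=100m$, circular
Gaussian fading, and
\[
\bTh_k=\gamma\bPi,\quad u(r)=r,\quad w_k=\frac1m,\quad P_c=\frac1{10\gamma},
\]
where $\bPi$ is an orthogonal projector of rank $m$. There is a single
correlation matrix, of norm $\gamma$ and rank $M/\gamma<M$, and $w_k=100/K$.
Thus Assumptions 1--3 of \cite{LL} hold as $m\to\infty$. The ratio
$K/M=100/\gamma$ can be made as small as desired.

\begin{thm}[Failure without Regularity]\label{thm:cex}
For every $m\ge1$ and $0<\nu\le1/5$, this network has
$U_P(\Omega^\star)<0.085$, while some policy feasible for $\cP$ has
$U_P>0.089$. Hence \cite[Thm.~1]{LL} does not hold as stated.
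\end{thm}

The proof is in Appendix~\ref{ap:cex}. The better policy schedules all users,
and \eqref{eq:sym} below gives it gains $\xi_k<\nu/99$. Its DE power diverges
as $\nu\to0$, although its mean power is at most $P_c$. This is where the
expansion in \cite[App.~A]{LL} breaks down.

\section{Conclusion}

A comparison lemma and the Frank--Wolfe recursion prove the global optimality
of Algorithm~E. The same lemma, two pathwise inequalities and one resolvent
estimate relate the approximate problem to the original one. For large
arrays, the resulting design is feasible and attains its predicted utility up
to $O(\nu)$. It is $O(\nu)$-optimal against regular policies, but an overloaded
policy can beat it by a fixed margin.

\appendix

\subsection{Proof of Lemma \ref{lem:cmp}}\label{ap:cmp}

Put $\bB(\bx)=\bI_M+\frac1M\sum_{j\in\cS_n}\bTh_j/x_j$, and let
$\boldsymbol\theta_{k,l}$ be the columns of $\bTh_k^{1/2}$. The matrix inverted
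in \eqref{eq:Phi} is $\bF_n^\dagger\bB(\bx)\bF_n$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:var}
\Phi_k(\bx)=\frac1M\sum_{l=1}^M\ \sup_{\mathbf 0\ne\bv\in\spn(\bF_n)}
\frac{|\bv^\dagger\boldsymbol\theta_{k,l}|^2}{\bv^\dagger\bB(\bx)\bv},
\end{equation}
where an empty supremum is zero. Thus $0\le\Phi_k\le R$, and $\Phi$ is
nondecreasing in $\bx$ and in $\spn(\bF_n)$. For $t\ge1$ we have
$t\bB(t\bx)\succeq\bB(\bx)$, so $\Phi(t\bx)\le t\Phi(\bx)$.

Let $t=\max_jx_j/y_j$ be attained at $k$. If $t>1$, then
\[
ty_k=x_k\le a+\Phi_k'(t\by)\le a+t(y_k-b),
\]
so $t\le a/b$. This proves the comparison, and the case $a=b=\nu$ gives
uniqueness. For existence, iterate the continuous map
$\bx\mapsto\nu\one+\Phi(\bx)$ from $\nu\one$. The iterates increase and are
bounded, so they converge to a solution.

\subsection{Proof of Lemma \ref{lem:path}}\label{ap:path}

We have
\begin{align*}
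\bA(\bA^\dagger\bA+\nu\bI)^{-1}\bA^\dagger&=\bI-\nu\bW,\\
\bA(\bA^\dagger\bA+\nu\bI)^{-2}\bA^\dagger&=\bW-\nu\bW^2.
\end{align*}
The second identity gives \eqref{eq:pow}. The first gives
$\bh_k^\dagger\bv_l=(\bI-\nu\bW)_{kl}$, where
$\mathbf 0\preceq\nu\bW\preceq\bI$. In particular, $r_k\le r_k^\circ$.

Let $J_k=\sum_{l\ne k}p_l|\nu W_{kl}|^2$ be the interference at user $k$. Then
\begin{align*}
r_k&\ge\log\big(1+p_k(1-\nu W_{kk})^2\big)-\log(1+J_k)\\
&\ge r_k^\circ-2\nu p_kW_{kk}-J_k .
\end{align*}
Summing first over the receivers gives
\[
\sum_kJ_k\le\sum_lp_l(\nu^2\bW^2)_{ll}\le\nu\sum_lp_lW_{ll}=\nu MZ_n,
\]
and \eqref{eq:loss} follows.

\subsection{Proof of Lemma \ref{lem:DE}}\label{ap:DE}

Let $\bQ=(\bI+\bA^\dagger\bA/\nu)^{-1}$ and $\overline\bQ=\E\bQ$. Define
$\bQ_j$ like $\bQ$, with the row $\ba_j^\dagger$ removed. The
Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
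W_{jj}=\frac1{\nu+\ba_j^\dagger\bQ_j\ba_j},\qquad
\bQ\ba_j=\nu W_{jj}\bQ_j\ba_j .
\end{equation}
It also shows that $\bQ_j-\bQ$ has rank at most one and lies between
$\mathbf 0$ and $\bI$. Note that $\|\bC_j\|\le R/M$.

\subsubsection*{Concentration}
Let $\delta_M$ be the supremum of
$\E|\bz_j^\dagger\bD\bz_j-\frac1M\Tr\bD|$ over deterministic $\bD$ with
$\|\bD\|\le1$. The off-diagonal part of the quadratic form has second moment
at most $2\Tr(\bD\bD^\dagger)/M^2\le2/M$. For the diagonal part, truncate the
variables $Y=M|z_{j,l}|^2$ at a level $b$. This gives
\[
\delta_M\le\sqrt{2/M}+b/\sqrt M+2\E[Y;\,Y>b],
\]
so $\delta_M\to0$ by uniform integrability.

We claim that every deterministic $M_n\times M_n$ matrix $\bD$ satisfies
\begin{equation}\label{eq:conc}
\E\big|\ba_j^\dagger\bD\bQ_j\ba_j-\Tr(\bC_j\bD\overline\bQ)\big|\le\zeta\|\bD\|,
\end{equation}
where $\zeta=R\big(\delta_M+(1+\sqrt{\beta M})/M\big)\to0$. Take $\|\bD\|=1$.
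Since $\ba_j=\bF_n^\dagger\bTh_j^{1/2}\bz_j$ is independent of $\bQ_j$,
replacing the quadratic form by $\Tr(\bC_j\bD\bQ_j)$ costs at most $R\delta_M$.
Replacing $\bQ_j$ by $\bQ$ costs at most $R/M$. Finally, the Efron--Stein
inequality \cite[Thm.~3.1]{BLM} states that
$\E|f-\E f|^2\le\sum_l\E|f-f_l|^2$ if $f$ is a square integrable function of
independent variables and $f_l$ does not depend on the $l$-th of them. For
$f=\Tr(\bC_j\bD\bQ)$ and $f_l=\Tr(\bC_j\bD\bQ_l)$, the sum is at most
$\beta M(R/M)^2$. This proves \eqref{eq:conc}.

\subsubsection*{Approximate Fixed Point}
Put $y_j=\nu+\Tr(\bC_j\overline\bQ)\ge\nu$. By \eqref{eq:SM} and
\eqref{eq:conc} with $\bD=\bI$,
\begin{equation}\label{eq:Wy}
\E|W_{jj}-1/y_j|\le\zeta/\nu^2 .
\end{equation}
The identity $\bI=\bQ+\bQ\bA^\dagger\bA/\nu$ and \eqref{eq:SM} give
\[
\Tr\bD=\Tr(\bD\overline\bQ)+\sum_j\E\big[W_{jj}\,\ba_j^\dagger\bD\bQ_j\ba_j\big].
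\]
In each term, replace the quadratic form by $\Tr(\bC_j\bD\overline\bQ)$, using
\eqref{eq:conc} and $W_{jj}\le1/\nu$. Then replace $W_{jj}$ by $1/y_j$, using
\eqref{eq:Wy} and $|\Tr(\bC_j\bD\overline\bQ)|\le R\|\bD\|$. We obtain
\[
\Big|\Tr\bD-\Tr\Big[\Big(\bI+\sum_j\frac{\bC_j}{y_j}\Big)\bD\overline\bQ\Big]\Big|
\le\beta M\|\bD\|\,\zeta\,\frac{\nu+R}{\nu^2}.
\]
Choose $\bD=(\bI+\sum_j\bC_j/y_j)^{-1}\bC_k$, whose norm is at most $R/M$. Then
\[
|\nu+\Phi_k(\by)-y_k|\le e\triangleq\beta R\zeta(\nu+R)/\nu^2\to0 .
\]

\subsubsection*{Stability}
Let $\bx$ solve \eqref{eq:fix}. Once $e<\nu$, Lemma~\ref{lem:cmp} gives
$(1-e/\nu)\bx\le\by\le(1+e/\nu)\bx$. By \eqref{eq:Wy} and $x_k\le\nu+R$,
\[
|x_k\E W_{kk}-1|\le\frac{(\nu+R)\zeta}{\nu^2}+\frac e{\nu-e}.
\]
The right side tends to zero and does not depend on the control or on $k$.

\subsection{Proof of Theorem \ref{thm:asy}}\label{ap:asy}

The function $u$ is increasing and $u'(0)$-Lipschitz. By
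Lemma~\ref{lem:path}, $U_P\le U_E$ for every policy.

\subsubsection*{Part 1}
For large $M$, Lemma~\ref{lem:DE} and $\xi_k\le R$ give
\[
\E W_{kk}\le\frac{1+\nu/R}{\nu+\xi_k}\le\frac1{\xi_k}.
\]
Hence $\E Z_n\le P_n^\circ\le P_c$ for each control of $\Omega$. Feasibility
follows from \eqref{eq:pow}. By \eqref{eq:loss},
\[
U_E(\Omega)-U_P(\Omega)\le u'(0)w_{\max}\cdot3\nu MNP_c\le3\kappa P_c\nu .
\]

\subsubsection*{Part 2}
We may assume that $\rho=\rho(\Omega)$ is finite. Dividing all powers by $\rho$
makes $\Omega$ feasible for $\cP_E$ and lowers each $r_k^\circ$ by at most
$\log\rho$. Since $u'(0)\sum_kw_k\le\beta\kappa$,
\[
U_P(\Omega)\le U_E(\Omega)\le U_E^\star+\beta\kappa\log\rho .
\]
Now apply part~1 to $\Omega^\star$.

\subsubsection*{Part 3}
Fix a control of $\Omega$ and a cell. Let $\bx$ solve \eqref{eq:fix}, and let
$\bx'$ and $\bW'$ be the counterparts of $\bx$ and $\bW$ for the parameter
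$2\nu$. Put $t=1+\tau\ge1+\nu/\varepsilon$. Regularity gives
$\bB(\bx)\preceq(1+\beta R/\varepsilon)\bI$, so
\[
t\bB(t\bx)=\bB(\bx)+\tau\bI\succeq(1+\nu/\varepsilon)\bB(\bx).
\]
By \eqref{eq:var}, $\Phi_k(t\bx)\le t\xi_k\varepsilon/(\varepsilon+\nu)$.
Therefore
\[
tx_k-\Phi_k(t\bx)\ge t\nu+\frac{t\xi_k\nu}{\varepsilon+\nu}\ge2\nu,
\]
and Lemma~\ref{lem:cmp} yields $\bx'\le t\bx$.

For $\lambda\ge0$ we have
$\frac\lambda{(\lambda+\nu)^2}\ge\frac2{\lambda+2\nu}-\frac1{\lambda+\nu}$,
so $\bW-\nu\bW^2\succeq2\bW'-\bW$. Apply Lemma~\ref{lem:DE} at $\nu$ and at
$2\nu$, and use $x_k\le t\xi_k$. For large $M$,
\[
\E(\bW-\nu\bW^2)_{kk}\ge\frac{2/t-1-o(1)}{x_k}
\ge\frac{1-3\tau}{t\xi_k}\ge\frac{1-4\tau}{\xi_k}.
\]
By \eqref{eq:pow}, $(1-4\tau)P_n^\circ\le\E P_n\le P_c$. Thus
$\log\rho\le-\log(1-4\tau)\le8\tau$.

\subsection{Proof of Lemma \ref{lem:W}}\label{ap:W}

Fix $\cS$. Condition \eqref{eq:ZF} says that
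$\spn(\bF_n)\subseteq\spn(\bPi_n)$. By Lemma~\ref{lem:cmp} with $a=b=\nu$, the
choice $\bF_n\bF_n^\dagger=\bPi_n$ maximizes all the gains simultaneously.

The smaller precoder $\bF_n^\star$ has the same gains. Indeed, its span lies in
$\spn(\bPi_n)$ and contains the columns of $\bPi_n\bTh_k$ for each
$k\in\cS_n$. Its projector $\bPi'$ therefore satisfies
$\bPi'\bTh_k=\bPi'\bPi_n\bTh_k=\bPi_n\bTh_k$, whence
$\bPi'\bTh_k\bPi'=\bPi_n\bTh_k\bPi_n$.

Consequently, every power vector that is feasible with some outer precoder is
feasible with $\bF^\star$, and $\br^\circ$ depends only on the powers. The
water-filling formula solves the Karush--Kuhn--Tucker conditions of the
remaining concave problem, and the procedure tries every $\cS$. This proves
the first claim. The feasible power vectors form a finite union of compact
sets, one for each $\cS$. Hence $U_E$ attains its maximum over mixtures of $K$
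controls.

\subsection{Proof of Theorem \ref{thm:alg}}\label{ap:alg}

We first check that using more than $K$ controls never helps. The rate vectors
of such a mixture satisfy a nontrivial relation
$\sum_jb_j\br^\circ(\Gamma_j)=\mathbf 0$, where we may assume
$\sum_jb_j\ge0$. Subtract from $\mathbf q$ the largest multiple of $\mathbf b$
that keeps it nonnegative. One probability vanishes, the mean rates are
unchanged, and the total mass does not increase. Assigning any missing mass to
another control lowers no rate. Repeating this proves the last claim of the
theorem, and shows that
$\Delta_i\triangleq U_E^\star-U_E(\Omega^{(i)})\ge0$.

Let $\br=\overline\br^\circ(\Omega^{(i)})$, $\bmu=\nabla U(\br)$ and
$\mathbf s=\br^\circ(\Gamma^\star(\bmu))$. By Lemma~\ref{lem:W} and concavity,
\[
\bmu^T(\mathbf s-\br)\ge\bmu^T(\overline\br^\circ(\Omega^\star)-\br)\ge\Delta_i .
\]
Since $\log^2(1+p)\le p$ and $\xi_k\le R$, every feasible control has
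$\|\br^\circ\|^2\le\sum_kp_k\le NMRP_c$. As $\br,\mathbf s\ge\mathbf 0$, it
follows that $\|\mathbf s-\br\|^2\le2NMRP_c$. For each $\eta\in[0,1]$, the next
execution of Step~1 can choose the rate vector $\br+\eta(\mathbf s-\br)$. The
gradient of $U$ is $Lw_{\max}$-Lipschitz, so
\[
\Delta_{i+1}\le(1-\eta)\Delta_i+c\eta^2 .
\]
Taking $\eta=0$ gives monotonicity. Taking $\eta=2/(i+2)$ gives
$\Delta_1\le c$ and, by induction,
$\Delta_{i+1}\le4c(i+1)/(i+2)^2\le4c/(i+3)$.

\subsection{Proof of Theorem \ref{thm:cex}}\label{ap:cex}

\subsubsection*{Upper Bound}
Since $U$ is linear and $U_P\le U_E$, it suffices to bound $U_E$ for a single
control feasible for $\cP_E$, with $|\cS|=\alpha m>0$. By
Appendix~\ref{ap:W}, we may take $\bF_1\bF_1^\dagger=\bPi$, so that
$\bC_k=\bI_m/m$. All the gains then equal the solution of
\begin{equation}\label{eq:sym}
\xi=1-\frac{\alpha\xi}{\nu+\xi},\qquad 0<\xi<1 .
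\end{equation}
The power constraint reads $\sum_kp_k\le m\xi/10$. By concavity,
$U_E\le\alpha\log(1+\xi/(10\alpha))$. If $\alpha\le1/4$, this is at most
$\frac14\log1.4<0.085$. If $\alpha>1/4$, then $\xi\le4/5$, because $\xi>4/5$
would make the right side of \eqref{eq:sym} smaller than $4/5$. In that case
$U_E\le\xi/10\le0.08$.

\subsubsection*{Lower Bound}
Schedule all users with the same $\bF_1$ and with $p_k=p=9.9$. The matrix $\bA$
is $K\times m$ with i.i.d.\ $\mathcal{CN}(0,1/m)$ entries. For a standard
complex Gaussian $K\times m$ matrix $\mathbf X$ with $K>m$, one has
$\E\Tr(\mathbf X^\dagger\mathbf X)^{-1}=m/(K-m)$ \cite[Lemma~2.10]{TV}. Thus
$\E\Tr(\bA^\dagger\bA)^{-1}=m/99$, and
\[
\E P_1\le\frac pM\E\Tr(\bA^\dagger\bA)^{-1}=P_c .
\]

Let $\bG=\bI-\nu\bW$ and $g_k=G_{kk}$. Since $\bG^2\preceq\bG$, the
interference at user $k$ is at most $p(g_k-g_k^2)$. The inequality
$\log(1+s)\ge s/(1+s)$ gives $r_k\ge\varphi(g_k)$, where
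$\varphi(g)=pg^2/(1+pg)$ is increasing and convex. Also,
$\Tr\bG\ge m-\nu\Tr(\bA^\dagger\bA)^{-1}$, so
\[
\frac1K\sum_k\E g_k\ge\frac{1-\nu/99}{100}>0.00997 .
\]
Jensen's inequality now yields $U_P\ge100\,\varphi(0.00997)>0.089$.

\end{document}
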